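# The Least Amount of Matter for Total Neutrino Conversion

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the least column density of matter that totally converts one neutrino flavor into another, for three families and arbitrary density profiles. It depends only on the moduli of the mixing matrix, and for generic masses it is approached by layers of any material at any energy. For two families we also find the best arrangement of any given number of layers.

&nbsp;

Matter modifies neutrino oscillations [1], and a layered medium can produce total conversion away from the MSW resonance [2, 3]. Fishbane [4] studied two families passing through $n$ identical bilayers of vacuum and a material with potential $V$. He found that for large $n$ total conversion takes a thickness $(\pi/V)\cot2\theta$ of material, and he left three families open. Lunardini and Smirnov [5] argued that, for small mixing, no profile reaches conversion probability 1/2 with less matter than a uniform resonant layer. They checked this on the standard profiles, and it is quoted for all profiles in the review [6]. For three families, approximate resonance conditions are known for periodic media [7], but we know of no determination of the amount of matter required.

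Here we minimize that amount over all profiles. For two families the minimum lies below the values of refs. [4] and [5]. Our main result is the solution for three or more families, with no expansion in mixing angles or mass ratios. For realistic mixing, total $\nu_\mu\to\nu_e$ conversion takes less than half the matter of a resonant layer, although that layer converts only about half the beam.

## I. Review of matter effects and the width of a medium

In the mass basis, with suitable phases for the basis states, $N$ families propagate according to

$$i\frac{d\psi}{dx}=\left[\Lambda+V(x)\,uu^T\right]\psi,\qquad \Lambda={\rm diag}(\lambda_i),\quad \lambda_i=\frac{m_i^2}{2E}. \tag{1.1}$$

Here $V=\sqrt2G_Fn_e\ge0$ and $u_i=|U_{ei}|>0$, and we write $w_i=u_i^2$. For antineutrinos, complex conjugation gives the same equation with $\Lambda\to-\Lambda$. We measure the amount of matter by the dimensionless *width*

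$$W=\int V\,dx. \tag{1.2}$$

Unit width is $1.56\times10^{32}$ electrons per cm². We write $t$ for the width crossed so far and use a dot for $d/dt$.

***Populations and phases.*** The populations $p_i=|\psi_i|^2$ change only in matter:

$$\dot p_i=r_i(\psi)\equiv2u_i\,{\rm Im}(\psi_i^*z),\qquad z=\sum_ju_j\psi_j. \tag{1.3}$$

With $\psi_i=a_ie^{i\tau_i}$ this reads

$$\dot a_i=u_i\sum_ju_ja_j\sin(\tau_j-\tau_i). \tag{1.4}$$

A vacuum gap changes the phases $\tau_i$ and costs no width. Total conversion $\nu_\mu\to\nu_e$ requires the populations to move from $|U_{\mu i}|^2$ to $|U_{ei}|^2$. The Schwarz inequality, applied to the terms $j\ne i$ in Eq. (1.4), limits the speed of each one:

$$\left|\frac{d}{dt}\arcsin a_i\right|\le\sqrt{w_i(1-w_i)}. \tag{1.5}$$

***Related work in control theory.*** The width is the $L^1$ norm of a single control field. Treating free evolution as costless, and bounding this norm by estimates like Eq. (1.5), are established ideas [8, 9]. Optimal three-level transfers have also been found when each driven transition has its own field [10]. In our problem one field drives all transitions, and the bounds (1.5) cannot in general be saturated. The method of Sec. III is analogous to the use of Hamilton–Jacobi subsolutions in discrete optimal transport [11].

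## II. Passage through multiple layers for two families

Take $u=(\cos\theta,\sin\theta)$ with $0<\theta<\pi/4$, and let $\alpha=\arcsin a_2$. Total conversion takes $\alpha$ from $\pi/2-\theta$ to $\theta$. We allow $n$ slabs of one material, with arbitrary thicknesses and arbitrary gaps before, between and after them.

Let $\theta_m$ be the mixing angle in the material and $\omega$ the level splitting there. Put $\delta=2\theta_m-2\theta$, so that $\omega\sin\delta=V\sin2\theta$. In the mass basis, the matrix $S$ of a slab of thickness $x$ has

$$|S_{12}|=\sin\delta\,|\sin(\omega x/2)|\equiv\sin\gamma(x),\qquad0\le\gamma\le\pi/2. \tag{2.1}$$

The angle $\arccos|\langle\chi|\psi\rangle|$ is a unitarily invariant distance between states. Since $\alpha$ is the distance from $\nu_1$, and $S$ moves $\nu_1$ by $\gamma$, a slab changes $\alpha$ by at most $\gamma$. Total conversion therefore requires

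$$\sum_{\ell=1}^n\gamma(x_\ell)\ge\frac\pi2-2\theta. \tag{2.2}$$

Counting of this kind is classical for products of rotations about two axes [12].

Every value of $\gamma$ already occurs for $x\le\pi/\omega$. On that interval

$$\gamma'(x)=\frac{\omega\sin\delta}{2\sqrt{1+\cos^2\delta\,\tan^2(\omega x/2)}},$$

so $\gamma$ is increasing and concave, with maximum $\min(\delta,\pi-\delta)$. Equation (2.2) can thus be met if and only if $n\min(\delta,\pi-\delta)\ge\pi/2-2\theta$. By concavity it is met most cheaply by equal slabs, whose total width is

$$W_n=\frac{2n\sin\delta}{\sin2\theta}\,\arcsin\left[\frac1{\sin\delta}\sin\frac{\pi-4\theta}{2n}\right]. \tag{2.3}$$

This width is also sufficient. Write $S=DQD'$, with $D$ and $D'$ diagonal and unitary, and $Q$ the real rotation that lowers $\alpha$ by $\gamma$. A gap shorter than one oscillation length supplies any diagonal unitary matrix, up to an overall phase. Choose the first gap so that the state on which $Q$ acts has positive components, and the inner gaps so that they cancel $D'D$. The rotations then add to $\pi/2-2\theta$, and a last gap gives the state the relative phase of $\nu_e$. Hence Eq. (2.3) is the exact minimum for $n$ slabs.

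*Many layers.* As $n$ grows,

$$W_n\to W_\infty=\frac{\pi-4\theta}{\sin2\theta}, \tag{2.4}$$

and by Eq. (1.5) no profile of any kind does better. The ratio of this to the width $\pi\cot2\theta$ of ref. [4] is $(2/\pi)\,y/\sin y$, with $y=\pi/2-2\theta$. It is always below 1, and it tends to $2/\pi$ at maximal mixing.

*Partial conversion.* The conversion probability is at most $\cos^2(\alpha-\theta)$, with equality for the right last gap. The same argument then shows that, for $\theta<\pi/8$, the infimum of the widths giving probability 1/2 is

$$\frac{\pi/2-4\theta}{\sin2\theta}. \tag{2.5}$$

The minimum width of ref. [5] is $(\pi/2)\cot2\theta$. Equation (2.5) confirms it at leading order in $\theta$ and shows that it can be undercut at every nonzero $\theta$.

## III. Total conversion for three families

With three families the populations move in a triangle, and we must find the best route across it. The general argument holds for any $N\ge3$.

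***An inequality for all states.*** Take real numbers $f_i$, not all equal, and positive numbers $d_i$. Define

$$k_i=\frac{w_i}{d_i},\quad K=\sum_ik_i,\quad g_i=f_i-\frac1K\sum_jk_jf_j,\quad\sigma^2=\frac1K\sum_ik_ig_i^2,$$

with $\sigma>0$, and

$$\Phi(f,d)\equiv\sum_{i<j}\frac{w_iw_j(f_i-f_j)^2}{d_id_j}=K^2\sigma^2. \tag{3.1}$$

The real vectors $A_i=u_i/\sqrt{Kd_i}$ and $B_i=A_ig_i/\sigma$ are orthonormal. Put $\chi_i=\sqrt{d_i}\,\psi_i$. Since $\sum_ir_i=0$, Eq. (1.3) gives

$$f\cdot r=g\cdot r=2K\sigma\,{\rm Im}\left[(B\cdot\chi)^*(A\cdot\chi)\right]\le K\sigma\left(|A\cdot\chi|^2+|B\cdot\chi|^2\right).$$

By Bessel's inequality, every state therefore satisfies

$$f\cdot r(\psi)\le\sqrt\Phi\;\sum_id_i|\psi_i|^2. \tag{3.2}$$

Equality holds if and only if $\chi\propto A-iB$, that is, $\psi_i\propto u_i(\sigma-ig_i)/d_i$.

***Extremals.*** For positive $p_i$, the best bound of this form is

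$$h(p,f)=\min\{\,p\cdot d\;:\;d_i>0,\ \Phi(f,d)\le1\,\}. \tag{3.3}$$

The minimum exists. Indeed, a bound on $p\cdot d$ bounds every $d_j$ above, and the constraint then bounds every $d_i$ away from zero, because each $f_i$ differs from some $f_j$. In the variables $\ln d_i$, the function $\Phi$ is convex with nonzero gradient, and $p\cdot d$ has a positive definite Hessian. The minimizer $d(p,f)$ is therefore unique, and it is smooth by the implicit function theorem. It has $\Phi=1$, so that $K\sigma=1$.

The Lagrange condition is $p_id_i=\zeta Kk_i(g_i^2+\sigma^2)$. Summing over $i$ gives the multiplier $\zeta=h/2$, and hence

$$p_id_i=\frac h{2\sigma}\,k_i(g_i^2+\sigma^2). \tag{3.4}$$

Now use $h$ as a classical Hamiltonian. Since $\partial h/\partial p_i=d_i$ and $\partial h/\partial f_i=\zeta\,\partial\Phi/\partial f_i$, the equations of motion are

$$\dot p_i=\frac h\sigma\,k_ig_i,\qquad\dot f_i=-d_i. \tag{3.5}$$

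They conserve $h$ and $\sum_ip_i$. They also conserve $f\cdot p$, because $f\cdot\dot p=hK\sigma=h=d\cdot p$. We call a solution with $p_i>0$ and $\sum_ip_i=1$ an *extremal*. Solutions related by $f\to c_1f+c_2$, with $c_1>0$, are counted as the same.

Along an extremal define the state

$$\Psi_i=\sqrt{\frac h{2\sigma}}\;\frac{u_i}{d_i}\,(\sigma-ig_i). \tag{3.6}$$

By Eq. (3.4) its populations are $p_i$. It has $z=\sqrt{h/2\sigma}$, so $r_i(\Psi)=hk_ig_i/\sigma=\dot p_i$. Thus Eq. (3.6) supplies the phases with which matter drives the populations along the extremal. Together with Eq. (3.2), it also shows that $h$ is the maximum of $f\cdot r$ over the phases.

***The least width.*** We can now state the main result.

*Let an initial and a final state have populations $p^\circ\ne q$, with all entries positive.*

*(a) Exactly one extremal starts at $p^\circ$ and ends at $q$. Call its length in $t$ $W_*(p^\circ,q)$.*

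*(b) Every profile that converts the first state into the second has $W\ge W_*$, for any energy and any masses.*

*(c) Suppose that the $\Delta m^2_{i1}$, $i\ge2$, are rationally independent. For three families this means that $\Delta m^2_{21}/\Delta m^2_{31}$ is irrational. Then for any energy, any material with $V>0$ and any $\eta>0$, some finite stack of slabs and gaps with $W<W_*+\eta$ gives conversion with probability exactly one.*

Equations (3.3) and (3.5) contain only the $w_i$. For flavor states, $W_*$ therefore depends only on the moduli of the mixing matrix. It is the same for both mass orderings, and for neutrinos and antineutrinos. We prove (a) in the Appendix, together with the continuity of $W_*$ in $q$.

***No profile does better.*** Call a path $p'(t)$ *admissible* if $\dot p'=r(\psi)$ for some states $\psi(t)$ with populations $p'(t)$, the phases being arbitrary. Every profile gives an admissible path, and so does every extremal.

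Let $f(t)$, $0\le t\le W_*$, belong to the extremal from $p^\circ$ to $q$. Along any admissible path Eq. (3.2) gives

$$\frac d{dt}(f\cdot p')=f\cdot r(\psi)-d\cdot p'\le0. \tag{3.7}$$

The path need not be near the extremal, because the condition $\Phi=1$ does not involve the populations. If the path went from $p^\circ$ to $q$ in a width $W<W_*$, we would have

$$f(W)\cdot q\le f(0)\cdot p^\circ=f(W_*)\cdot q.$$

This is impossible, since every $f_i$ is strictly decreasing. We have proved (b), and also that $W_*$ is the least length of an admissible path.

***Layers that approach the bound.*** Use $n$ slabs, each of width $\Delta t=W_*/n$ and matrix $S=\exp[-i\Delta t(\Lambda/V+uu^T)]$. The populations of $S\Psi(t)$ are

$$p(t)+\Delta t\,r(\Psi(t))+O(\Delta t^2)=p(t+\Delta t)+O(\Delta t^2),$$

uniformly in $t$. The moduli agree to the same order, since the $p_i(t)$ stay away from zero.

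Let $e_\ell$ be the Euclidean distance between the moduli of the actual state after $\ell$ slabs and those of $\Psi(\ell\Delta t)$, so that $e_0=0$. By Kronecker's theorem, a gap can supply any relative phases to any accuracy. Choose the next gap to bring the state within $e_\ell+n^{-2}$ of $\Psi(\ell\Delta t)$, up to an overall phase. The slab is unitary, and taking moduli does not increase distances. Hence $e_{\ell+1}\le e_\ell+O(n^{-2})$. After a last gap the state is within $O(1/n)$ of the target, so a width of exactly $W_*$ gives probability $1-O(n^{-2})$.

To remove the remaining error we use Krener's theorem [13]. It applies to a family of smooth vector fields whose Lie algebra spans the tangent space at each point. It states that the set reached from a point, by following these fields forward in finitely many pieces of total duration less than $L$, has interior points for every $L>0$.

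Under our assumption the differences $\lambda_i-\lambda_j$, $i\ne j$, are distinct and nonzero. Repeated commutators with $i\Lambda$ therefore isolate each pair of off-diagonal elements of $iuu^T$. None of these vanishes, so they generate $su(N)$. We may thus apply the theorem to backward propagation from the target, through vacuum and through the material. It gives an open set $O$ of states, each of which is carried exactly to the target, up to a phase, by a finite stack of length less than $L$.

Pick a state in $O$, with populations $q'$. For large $n$, the preceding construction takes the initial state into $O$ with width $W_*(p^\circ,q')$. The short stack then completes the conversion with additional width less than $VL$. As $L\to0$ we have $q'\to q$, and (c) follows from the continuity of $W_*$.

***Closed forms for $\nu_\mu\to\nu_e$.*** For three families the extremals leaving a point form a one-parameter family, so $W_*$ is found by adjusting one number. It can also be enclosed by elementary expressions. Let $s=\sin\theta_{13}$ and $c=\cos\theta_{13}$, and write

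$$u=(c\cos\theta_{12},\,c\sin\theta_{12},\,s),\qquad a=(\cos\beta\cos\varphi,\,\cos\beta\sin\varphi,\,\sin\beta).$$

Put $\varepsilon=\varphi-\theta_{12}$ and $\kappa=c^2\sin2\theta_{12}$. The target is $\beta=\theta_{13}$, $\varepsilon=0$. The initial values $\beta_0$ and $\varepsilon_0$ follow from $a_i=|U_{\mu i}|$, and we take $\beta_0>\theta_{13}$, as observed. The same formulas apply to $\nu_\tau$. Equation (1.5) with $i=3$ gives

$$W_*\ge W_0\equiv\frac{\beta_0-\theta_{13}}{sc}.$$

For an upper bound, take the admissible path with phases $\tau=(-\pi/2-\varepsilon,\,-\pi/2+\varepsilon,\,0)$, where $\varepsilon$ is the current value. Equation (1.4) becomes

$$\dot\beta=-sc\cos^2\varepsilon,\qquad\dot\varepsilon=-(\kappa+sc\tan\beta)\sin\varepsilon\cos\varepsilon. \tag{3.8}$$

The path reaches $\beta=\theta_{13}$ at $t_1=W_0+\int_0^{t_1}\sin^2\varepsilon\,dt$. Since $d(\ln\sec\varepsilon)/dt\le-\kappa\sin^2\varepsilon$, the integral is at most $\kappa^{-1}\ln\sec\varepsilon_0$. Equation (3.8) also gives $\tan|\varepsilon(t_1)|\le e^{-\kappa W_0}\tan|\varepsilon_0|$.

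From $t_1$ on, take $\tau_2-\tau_1=(\pi/2)\,{\rm sgn}\,\varepsilon$ and $\tau_3=\arg(u_1\psi_1+u_2\psi_2)$. Then $\beta$ stays fixed. The terms of Eq. (1.4) connecting states 1 and 2 reduce $|\varepsilon|$ at the rate $\kappa/2$. The other terms act in the same direction, because $\tau_3$ lies between $\tau_1$ and $\tau_2$. Adding the two stages,

$$W_0\;\le\;W_*\;\le\;W_0+\frac1\kappa\left[\ln\sec\varepsilon_0+2e^{-\kappa W_0}\tan|\varepsilon_0|\right]. \tag{3.9}$$

The leading correction to $W_0$ can be found exactly. Let $\rho=c\sqrt{\cos2\theta_{13}}$, and suppose $s^2<\rho$, as is amply true in nature. We show in the Appendix that

$$W_*=W_0+\frac{\varepsilon_0^2}{2R}+O(\varepsilon_0^3),\qquad R=sc\tan\beta_0+\rho\tanh\left(\rho W_0-{\rm artanh}\frac{s^2}\rho\right). \tag{3.10}$$

The CP phase enters only through $\varepsilon_0$.

## IV. Numerical example

The numbers in this section are direct evaluations of the formulas above. As in ref. [4], we take $V=6\times10^{-9}\ {\rm cm}^{-1}$.

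First consider the high-energy example of ref. [4], with $\theta=0.7$ and $2\theta_m=\pi-0.02$. Many bilayers need $W=\pi\cot2\theta=0.542$, or about 900 km of material. By Eq. (2.3), a single slab between two suitable gaps needs $W=0.347$, or about 580 km. To three figures this already equals the absolute minimum (2.4). The single-slab arrangement is a three-layer solution of the type studied in ref. [3].

Next take three families, with $\sin^2\theta_{12}=0.307$, $\sin^2\theta_{13}=0.022$, $\theta_{23}=\pi/4$ and $\delta_{CP}=-\pi/2$. Then $|U_{\mu i}|^2=(0.161,\,0.350,\,0.489)$, $\beta_0=0.7744$, $\varepsilon_0=0.387$ and $\kappa=0.902$. Equation (3.9) gives

$$4.26\le W_*(\nu_\mu\to\nu_e)\le4.37, \tag{4.1}$$

and the first two terms of Eq. (3.10) give 4.33. The range (4.1) corresponds to $(6.6\text{–}6.8)\times10^{32}$ electrons per cm², or 7100–7300 km of material.

By comparison, a uniform layer at the 1–3 resonance reaches its first maximum at $W\simeq\pi\cot2\theta_{13}=10.2$, or 17,000 km. Its conversion probability there is only about $\sin^2\theta_{23}=1/2$. The layered arrangement gains in part because oscillation at both vacuum frequencies does some of the work.

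Finally, for two families with $\theta=\theta_{13}$, Eq. (2.5) gives 3.32, while the minimum width of ref. [5] is 5.12.

## V. Comments

The lower bound is valid for every profile and every mass spectrum. Because Eq. (3.7) is linear in the populations and $f(t)$ does not depend on the energy, the bound also applies to populations averaged over any beam spectrum.

The constructions assume a coherent monochromatic beam and no absorption. They minimize matter and not distance. For two families each gap is shorter than an oscillation length, but for three we have not bounded the gaps, and they may be very long. For an exactly rational ratio of mass splittings we have proved only the lower bound. A given finite stack does, however, depend continuously on that ratio.

It would be useful to know the least width when the total length is limited, or when conversion is required across a band of energies. Sterile neutrinos also need a separate treatment, because Eq. (3.2) uses the fact that the potential has rank one.

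## Appendix

Here we prove statement (a) of Sec. III and derive Eq. (3.10).

*Normalization.* Extremals also conserve $\sum_ip_if_i^2$. Write $f_i=g_i+\bar f$. Equations (3.4) and (3.5) give

$$\frac d{dt}\sum_ip_if_i^2=\frac h\sigma\sum_ik_i\left[f_i^2g_i-f_i(g_i^2+\sigma^2)\right]=\frac h\sigma\sum_ik_if_i\,(\bar fg_i-\sigma^2)=0,$$

since $\sum_ik_if_ig_i=K\sigma^2$ and $\sum_ik_if_i=K\bar f$. We may therefore impose, for all $t$,

$$\sum_ip_if_i=0,\qquad\sum_ip_if_i^2=1. \tag{A.1}$$

For fixed $p^\circ$, the allowed $f(0)$ form a sphere $\Sigma$ of dimension $N-2$. The pairs $(T,f(0))$ for which the extremal exists on $[0,T]$ form a nonempty open subset of $(0,\infty)\times\Sigma$. Let $\mathcal E$ be the continuous map that sends such a pair to $p(T)$.

Let $\mathcal P$ be the set of positive population vectors other than $p^\circ$. The map $\mathcal E$ takes values in $\mathcal P$, because $f\cdot p$ is conserved while every $f_i$ decreases. We must show that it is a bijection onto $\mathcal P$.

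*Uniqueness.* Suppose that two extremals from $p^\circ$ end at the same point. Each is an admissible path, so the argument following Eq. (3.7), applied both ways, shows that their lengths are equal. Equation (3.7), with $f$ from one and $p'$ from the other, must then be an equality throughout.

By the equality condition of Eq. (3.2), the two states (3.6) at $t=0$ are proportional. Both are normalized and have $z>0$, so they are equal. Their phases determine $g_i/\sigma$, which together with Eq. (A.1) determines $f(0)$. Thus $\mathcal E$ is injective.

The domain and $\mathcal P$ both have dimension $N-1$. By invariance of domain, the image of $\mathcal E$ is open and its inverse is continuous.

*Existence.* We first show that an extremal with given endpoints stays away from the boundary. Let $h_{\max}$ be the maximum of $h(p^\circ,f)$ on $\Sigma$. By Eq. (A.1), $\sum_jp_j(f_j-f_i)^2\ge1$, so for each $i$ some $j$ has $p_j(f_j-f_i)^2\ge1/N$. Using $\Phi=1$ and $p_jd_j\le h$, we find

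$$d_i\ge\frac{w_iw_j(f_i-f_j)^2}{d_j}\ge\frac{(\min_lw_l)^2}{Nh_{\max}}\equiv b. \tag{A.2}$$

Hence also $\sigma=1/K\ge b$. Equation (A.1) gives $|f_i|\le p_i^{-1/2}$, so an extremal ending at $q$ has

$$\int_0^Td_i\,dt=f_i(0)-f_i(T)\le(p_i^\circ)^{-1/2}+q_i^{-1/2}\equiv M_i. \tag{A.3}$$

In particular $T\le M_i/b$. Moreover, Eqs. (3.4) and (3.5) give

$$\left|\frac{\dot p_i}{p_i}\right|=\frac{2d_i|g_i|}{g_i^2+\sigma^2}\le\frac{d_i}\sigma\le\frac{d_i}b, \tag{A.4}$$

so that $p_i(t)\ge p_i^\circ e^{-M_i/b}$ along the whole extremal.

Now let the endpoints of a sequence of extremals converge to $q\in\mathcal P$. By these estimates their lengths are bounded, and they all lie in one compact set on which Eqs. (3.5) are smooth. A subsequence converges to an extremal ending at $q$, whose length is positive because $q\ne p^\circ$.

The image of $\mathcal E$ is therefore closed in $\mathcal P$ as well as open. For $N\ge3$ the set $\mathcal P$ is connected, so the image is all of it. This proves (a) and the continuity of $W_*$.

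*The second-order formula.* Complex conjugation of $\psi$ reverses $r(\psi)$. Admissible paths can thus be reversed, and we may follow the extremals outward from $\nu_e$. With $\tau=(\pi/2+\gamma_1,\,\pi/2-\gamma_2,\,0)$, Eq. (1.4) reads

$$\begin{aligned}\dot\beta&=sc\,(\cos\theta_{12}\cos\varphi\cos\gamma_1+\sin\theta_{12}\sin\varphi\cos\gamma_2),\\ \dot\varepsilon&=\tfrac12\kappa\sin(\gamma_1+\gamma_2)+sc\tan\beta\,(\cos\theta_{12}\sin\varphi\cos\gamma_1-\sin\theta_{12}\cos\varphi\cos\gamma_2).\end{aligned} \tag{A.5}$$

Define momenta by $f\cdot dp=(J/sc)\,d\beta+P\,d\varepsilon$. Then $h$ is the maximum of $(J/sc)\dot\beta+P\dot\varepsilon$ over $\gamma_1$ and $\gamma_2$. For $J>0$ and $P=0$, the maximum is at $\gamma_1=\gamma_2=0$ and is unique and nondegenerate. To first order it moves to

$$\gamma_1=\frac{\kappa P}{2J\cos^2\theta_{12}},\qquad\gamma_2=\frac{\kappa P}{2J\sin^2\theta_{12}}.$$

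Through second order in $\varepsilon$ and $P$ this gives

$$h=J\left(1-\frac{\varepsilon^2}2\right)+sc\tan\beta\;\varepsilon P+\frac{c^4P^2}{2J}. \tag{A.6}$$

One extremal is $\varepsilon=P=0$, $J=1$, $\beta=\theta_{13}+sc\,t$. The equations linearized about it are

$$\dot\varepsilon=c^4P+sc\tan\beta\;\varepsilon,\qquad\dot P=\varepsilon-sc\tan\beta\;P,\qquad\varepsilon(0)=0.$$

The substitution $\varepsilon=(Y+sc\tan\beta)P$ gives $\dot P=YP$ and $\dot Y=\rho^2-Y^2$, with $Y(0)=-s^2$. Hence

$$Y=\rho\tanh\left(\rho t-{\rm artanh}\frac{s^2}\rho\right). \tag{A.7}$$

At $t=W_0$ we have $\varepsilon/P=R>0$. The map from $(t,P(0))$ to $(\beta,\varepsilon)$ is therefore nonsingular there, and $W_*$ is smooth near $\varepsilon_0=0$.

Finally, continue the extremal ending at $q$ slightly beyond its endpoint. By Eq. (3.7), the function $q'\mapsto f(W_*(p^\circ,q'))\cdot q'$ has a local maximum at $q'=q$. Differentiating gives $h\,dW_*=f\cdot dq$. Thus

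$$\frac{\partial W_*}{\partial\varepsilon_0}=\frac Ph=\frac{\varepsilon_0}R+O(\varepsilon_0^2),$$

and integration gives Eq. (3.10).
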